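\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf Uniqueness, regularity and non-existence of maximal dissipative solutions to the Euler system}
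\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a proved that a dissipative solution of the isentropic Euler system satisfying Dafermos' criterion is a weak solution. We show that the criterion is equivalent to a uniqueness property: the solution is the only subsolution lying below its own energy profile. On the torus, for $\gamma\ne1+2/d$, the criterion forces the density or the velocity to have almost one derivative along a sequence of scales. For plane data, and with the possible exception of $d=1$, $\gamma=3$, the only maximal solutions that stay bounded and away from vacuum are the constant states. For $d\geq2$ and $\gamma>1+2/d$ we give data with no maximal dissipative solution at all.
\end{abstract}

\section{Introduction}

The density $\vr$ and the momentum $\vm=\vr\vu$ of an isentropic perfect gas satisfy
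\begin{equation}\label{euler}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p(\vr)=0,\qquad p(\vr)=a\vr^\gamma,
\end{equation}
with $a>0$, $\gamma>1$. The fluid fills either a bounded Lipschitz domain $\Omega\subset\mathbb R^d$ with impermeable boundary or the torus $\Omega=\T^d=\mathbb R^d/\mathbb Z^d$, $d=1,2,3$. The following is known.
\begin{itemize}
\item Smooth solutions form shocks, and the energy inequality does not restore uniqueness if $d\ge2$, see Chiodaroli, De Lellis and Kreml \cite{CDK}.
\item \emph{Dissipative solutions} exist for all finite energy data, see Breit, Feireisl and Hofmanov\'a \cite{BFH}. They contain a Reynolds stress $\cR\geq0$, and their energy defect dominates $r\int\tr\cR$ for a fixed constant $r>0$.
\end{itemize}
The largest natural value of $r$ is
\begin{equation}\label{rstar}
r_*=\min\Big\{\frac12,\ \frac1{d(\gamma-1)}\Big\}.
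\end{equation}
We allow any $0<r\leq r_*$. Thus $r<\frac12$ is automatic if $\gamma>1+\frac2d$.

\subsection{Dafermos' criterion}

Dafermos \cite{Daf} and DiPerna \cite{DiP} proposed to select the solutions that lose energy as fast as possible. Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{FJL} call a dissipative solution \emph{maximal} if no other one branches off from it with strictly smaller energy. Their main theorem says that maximal solutions are weak solutions. They leave the existence of such solutions open.

Several particular solutions are known to fail criteria of this type. These include solutions built by convex integration (Feireisl \cite{Fei}) and certain self-similar solutions of the Riemann problem (Chiodaroli and Kreml \cite{CK}, Markfelder \cite{Mar}). Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM} obtain similar results for the complete Euler system and conjecture non-existence for generic data.

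\subsection{Uniqueness and regularity}

Theorem \ref{T1} turns the implication of \cite{FJL} into an equivalence. A solution is maximal if and only if it is a weak solution and, on every interval $[0,T]$, the only subsolution with the same data whose energy does not exceed its own. In particular, maximal solutions inherit the symmetries of their data.

On the torus, we compare a maximal solution with averages of its Galilean transforms. For $\gamma\neq1+\frac2d$ this gives regularity with the optimal exponent $1$, up to a logarithm and along a sequence of scales (Theorem \ref{T2}). No a priori bound other than the energy is needed. If $r<\frac12$, a bounded maximal solution without vacuum can lose energy only on a set of times of Hausdorff dimension zero (Theorem \ref{T3}).

\subsection{The existence problem}

For plane data, a maximal solution is Lipschitz as long as it is bounded and free of vacuum. If it remains so on every finite time interval, it is constant (Theorem \ref{T4}). The only case not covered is $d=1$, $\gamma=3$, $r=\frac12$. If $d\ge2$ and $r<\frac12$, a fast uniform flow in a cube has no maximal dissipative solution, bounded or not (Theorem \ref{T5}).

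\subsection{Related methods}

The restarting argument and the convexity of the solution set come from \cite{BFH,FJL}. For incompressible flows, Armegioiu \cite{Arm} characterizes uniqueness by energy conservation and, for stationary flows, by an Osgood condition. Countable averages of restarted subsolutions and the transport of momentum by a non-negative stress are used there as well. The proof of Theorem \ref{T3} combines the commutator estimate of Constantin, E and Titi \cite{CET} with Lions' effective flux identity \cite{Lio}. Section \ref{plane} uses one-sided entropies in the spirit of Perthame and Tzavaras \cite{PT}. Our Lemma \ref{Lreg} is a quantitative relative of the Liouville theorems of Ancona, Marconi and Talamini \cite{AMT,Tal} and of Golse's regularizing effect \cite{Gol}.

\medskip

Section \ref{diss} fixes the definitions. Section \ref{uniq} contains the characterization and Section \ref{reg} the regularity theory. Sections \ref{plane} and \ref{non} deal with existence. The questions that remain open are listed in Section \ref{concl}.

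\section{Dissipative solutions}\label{diss}

For $U=(\vr,\vm)$ we put
\[
\F(U)=1_{\vr>0}\frac{\vm\otimes\vm}{\vr}+p(\vr)\mathbb I,\qquad E(U)=\frac{|\vm|^2}{2\vr}+\frac{p(\vr)}{\gamma-1},
\]
where $E(0)=0$ and $E=\infty$ at all other states with $\vr\leq0$. For a function $f$ of the state we write
\[
f[U]=\int_\Omega f(U)\D x,\qquad f(U|V)=f(U)-f(V)-f'(V)\cdot(U-V).
\]
Since $r\leq r_*$, the function
\begin{equation}\label{G}
G(U)=E(U)-r\tr\F(U)=\Big(\frac12-r\Big)\frac{|\vm|^2}{\vr}+\Big(\frac1{\gamma-1}-rd\Big)p(\vr)
\end{equation}
is convex and non-negative.

\subsection{Definitions}

\begin{mdframed}
\begin{Definition}[{\bf Subsolutions, dissipative solutions}]
A \emph{subsolution} on $[0,T]$ is a weakly continuous map $V=(\vr,\vm):[0,T]\to L^\gamma\times L^{2\gamma/(\gamma+1)}$, together with a positive semi-definite stress $\cR\in L^\infty_{\rm weak*}(0,T;\mathcal M^+(\overline\Omega;\mathbb R^{d\times d}_{\rm sym}))$, such that
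\[
\partial_t\vr+\Div\vm=0,\qquad\partial_t\vm+\Div(\F(V)+\cR)=0
\]
and the \emph{energy} $e_V(t)=E[V(t)]+r\int_{\overline\Omega}\D\tr\cR(t)$ is essentially bounded. The equations are tested with functions that are $C^1$ up to the boundary, and tangent to it in the momentum equation.

A \emph{dissipative solution} is a pair $(U,\cE)$, where $U$ is a subsolution on $[0,\infty)$, $\cE$ is non-increasing and left continuous, and $e_U\leq\cE$ a.e. Its data are $U(0)$ and $\cE(0)$.
\end{Definition}
\end{mdframed}

This is \cite[Definition 2.1]{FJL}. The constant printed there equals $\frac12$, which is $r_*$ if $\gamma\leq1+\frac2d$. For larger $\gamma$, the proof of convexity in \cite{FJL} needs $r\le r_*$.

\begin{mdframed}
\begin{Definition}[{\bf Maximal solutions}]
A dissipative solution $(U,\cE)$ is \emph{maximal} if there is no dissipative solution $(\tilde U,\tilde\cE)$ that coincides with it on some $[0,T]$, $T\geq0$, and satisfies $\tilde\cE<\cE$ on some $(T,T+\delta)$.
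\end{Definition}
\end{mdframed}

\subsection{Basic properties}

We write $\cE_+(t)=\cE(t+)$ and use the following facts, see \cite[Section 3]{BFH} and \cite[Section 2]{FJL}.
\begin{itemize}
\item {\bf Existence.} Every finite energy state $U_0$ is the initial value of a dissipative solution with $\cE(0)=E[U_0]$. The set of subsolutions, taken with their fluxes $\F+\cR$, that have given data and a given energy bound is weakly compact and has a closed graph. Hence the solution and its stress can be chosen as Borel functions of $U_0$.
\item {\bf Concatenation.} Subsolutions can be joined at any time at which they agree.
\item {\bf Semicontinuity.} If $e_V\leq\cE$ a.e.\ in $(0,T)$, then $E[V(t)]\leq\cE_+(t)$ for all $t\in[0,T)$.
\item {\bf Averaging.} Let $\langle\cdot\rangle$ denote an average with respect to a probability measure. An average $V=\langle V_\iota\rangle$ of subsolutions with integrable energy bounds is a subsolution with stress $\langle\F(V_\iota)+\cR_\iota\rangle-\F(V)\geq0$. By \eqref{G},
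\begin{equation}\label{mix}
e_V=\langle e_{V_\iota}\rangle-\big(\langle G[V_\iota]\rangle-G[V]\big)\leq\langle e_{V_\iota}\rangle .
\end{equation}
\end{itemize}

\section{Maximal dissipation and uniqueness}\label{uniq}

\begin{mdframed}
\begin{Theorem}[{\bf Characterization}]\label{T1}
A dissipative solution $(U,\cE)$ is maximal if and only if both of the following hold:
\begin{itemize}
\item[\rm(a)] $E[U(t)]=\cE_+(t)$ for all $t\geq0$;
\item[\rm(b)] for every $T>0$, any subsolution $V$ on $[0,T]$ with $V(0)=U(0)$ and $e_V\leq\cE$ a.e.\ equals $U$.
\end{itemize}
\end{Theorem}
\end{mdframed}

\begin{proof}
Assume (a) and (b). A competitor $(\tilde U,\tilde\cE)$ would equal $U$ on $[0,T+\delta]$ by (b). Then $\cE=E[U]\leq\tilde\cE<\cE$ a.e.\ in $(T,T+\delta)$, which is absurd.

Now let $(U,\cE)$ be maximal. Property (a) is \cite[Theorem 3.3]{FJL}; its proof only restarts the solution and is valid for each $r$. Suppose that (b) fails for some $V$. By weak continuity there are $0\le s_\infty<s_0<T$ such that $V(s_\infty)=U(s_\infty)$ and $V(t)\neq U(t)$ for $t\in(s_\infty,s_0]$. Let $W=U$ on $[0,s_\infty]$ and $W=\frac12(U+V)$ afterwards. Then $e_W\leq\cE$ a.e., and on $(s_\infty,s_0]$
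\[
\cE_+-E[W]\geq\Xi:=\tfrac12E[U]+\tfrac12E[V]-E[W].
\]

The function $\Xi$ has a positive lower bound on each compact subset of $(s_\infty,s_0]$. Indeed, if $\Xi(t_n)\to0$ and $t_n\to t$, strict convexity of $E$ gives $U(t_n)-V(t_n)\to0$ in measure. The energy bound and weak continuity then give $U(t)=V(t)$.

Since $\cE$ is monotone and left continuous, we can therefore choose $s_0>s_1>\dots$ with $s_j\to s_\infty$ and
\[
\cE_+(s_{j+1})-\cE(s_j)\leq\delta_j:=\tfrac12\Xi(s_{j+1}).
\]
Let $(W_j,\cE_j)$ equal $(W,\cE)$ on $[0,s_{j+1}]$ and continue as a dissipative solution with initial energy $E[W(s_{j+1})]$. Then $\cE_j\leq\cE-\delta_j$ on $(s_{j+1},s_j]$, and $\cE_j\leq\cE(0)$ everywhere.

Take weights $\lambda_j>0$ of total sum $1$ with $\cE(0)\sum_{i>j}\lambda_i<\lambda_j\delta_j$. The dissipative solution $\sum_j\lambda_j(W_j,\cE_j)$ coincides with $(U,\cE)$ on $[0,s_\infty]$. On $(s_{j+1},s_j]$ we have $\cE_i=\cE$ for $i<j$, so
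\[
\sum_i\lambda_i\cE_i\leq\cE-\lambda_j\delta_j+\cE(0)\sum_{i>j}\lambda_i<\cE .
\]
This contradicts maximality.
\end{proof}

Applying (b) to the image of $U$ under a symmetry, we obtain the following.

\begin{Corollary}[{\bf Symmetry}]\label{Csym}
A maximal solution is invariant under every isometry of $\Omega$ that leaves its initial value invariant.
\end{Corollary}

\begin{Remark}\label{Rcube}
A maximal solution in the cube $(0,\frac12)^d$ extends by reflections to a maximal solution on $\T^d$. Indeed, subsolutions in the cube correspond to reflection invariant subsolutions on $\T^d$, as one sees by reflecting and mollifying test functions. If $V$ is as in (b) on $\T^d$, its average over all reflections equals $U$, by (b) in the cube. Property (a) and strict convexity of $E$ then force $V=U$. Thus the results below hold in the cube as well.
\end{Remark}

\section{Regularity of maximal solutions}\label{reg}

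From now on $\Omega=\T^d$ and $(U,\cE)$ is maximal, with total mass $M>0$. After a Galilean transformation, which preserves (a) and (b), we may assume $\int\vm\D x=0$. Some of the results use the hypothesis
\begin{equation}\label{B}
U\ \text{takes values in a compact convex set}\ \mathcal K\subset\{\vr>0\}\ \text{for}\ t\in[0,T].\tag{B}
\end{equation}

\subsection{Mollification}

Let $\theta_h(x)=\prod_i(2h)^{-1}e^{-|x_i|/h}$ and $f_h=\theta_h*f$. Put
\[
\delta_yf=f(\cdot+y)-f,\qquad[f]_h=\sup_{|y|\leq h}\|\delta_yf\|_{L^2}.
\]
By Plancherel's identity,
\begin{equation}\label{planch}
[f]_h^2\approx\sum_{\xi\in\mathbb Z^d}\min\{1,h^2|\xi|^2\}|\hat f(\xi)|^2\approx\int\big((f^2)_h-f_h^2\big)\D x,
\end{equation}
and $\|f-f_h\|_{L^2}+h\|\nabla f_h\|_{L^2}\leq C[f]_h$. The field $U_h$ is a Lipschitz subsolution with stress
\[
\cR_h=\F(U)_h-\F(U_h)=\mathbb K_h+\pi_h\mathbb I,\qquad\pi_h=p(\vr)_h-p(\vr_h).
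\]
We measure the roughness of $U$ by
\[
\omega(t,h)=G[U(t)]-G[U_h(t)]=\Big(\frac12-r\Big)\int\tr\mathbb K_h\D x+\Big(\frac1{\gamma-1}-rd\Big)\int\pi_h\D x .
\]
We have $0\leq\omega\leq\cE(0)$. Moreover, $\omega$ is non-decreasing in $h$. This follows from Jensen's inequality, since for $h'>h$ the kernel $\theta_{h'}$ is the convolution of $\theta_h$ with a probability measure:
\[
\frac{1+h^2s^2}{1+h'^2s^2}=\frac{h^2}{h'^2}+\frac{1-h^2/h'^2}{1+h'^2s^2}.
\]
With $\tilde\vu=\vm_h/\vr_h$ we have $\tr\mathbb K_h(x)=\int\theta_h(x-y)\vr(y)|\vu(y)-\tilde\vu(x)|^2\D y$. Also $p(\vr|\bar\vr)\geq c(\vr^{\gamma/2}-\bar\vr^{\gamma/2})^2$. Hence
\begin{equation}\label{coerc}
\int\pi_h\D x\geq c[\vr^{\gamma/2}]_h^2,\qquad\int\tr\mathbb K_h\D x\geq c\,(\operatorname{ess\,inf}\vr)\,[\vu]_h^2 .
\end{equation}
Under \eqref{B}, these two integrals are comparable to $[\vr]_h^2$ and $[\vu]_h^2$, respectively.

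\subsection{Construction of competitors}

We call an interval $[T_1,T_2]$ of length at most $1$ \emph{active} if, for some $\kappa>0$,
\[
\int\frac{|\vm|^2}{2\vr}\D x\geq2\kappa\ \text{ on }[T_1,T_2],\qquad\cE_+(T_1)-\cE_+(T_2)\leq\kappa .
\]

\begin{Lemma}\label{Lact}
If $\vm(s)\neq0$, then $[s,s+\delta]$ is active for all small $\delta$. If $\vm(s)=0$, then either $U$ is constant from time $s$ on, or $\vm(t)\neq0$ for all $t>s$ close to $s$. Consequently, countably many active intervals cover all but countably many of the times at which $U$ is not constant in $x$.
\end{Lemma}

\begin{proof}
The first claim holds because the kinetic energy is lower semicontinuous in time and $\cE_+$ is right continuous.

Let $\vm(s)=0$. If $\vr(s)$ is constant, then $U(s)$ is the unique state of least energy with mass $M$, and $U$ stays constant. Otherwise, monotonicity and lower semicontinuity of the energy show that, as $t\downarrow s$, the kinetic energy tends to $0$ and $\vr(t)\to\vr(s)$ in $L^\gamma$. Thus $\vm(t)/(t-s)\to-\nabla p(\vr(s))\neq0$ in distributions.

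The last claim follows because a set of reals whose points are all isolated from the right is countable.
\end{proof}

\begin{Lemma}\label{Ldiv}
Every $\mathbf f\in L^1(\T^d;\mathbb R^d)$ of zero mean equals $\Div\mathbb A$ for a symmetric $\mathbb A\geq0$ with $\|\mathbb A\|_{L^1}\leq C\|\mathbf f\|_{L^1}$. The field $\mathbb A$ depends continuously on $\mathbf f$.
\end{Lemma}

\begin{proof}
Let $\chi\geq0$ be a smooth cut-off with small support, equal to $1$ near $0$. For a suitable $c>0$, the divergence of
\[
c\,\chi(|x|)\Big(1\pm\frac{x_i}{|x|}\Big)\frac{x\otimes x}{|x|^{d+1}}\geq0
\]
differs from $\pm\mathbf e_i(\delta_0-1)$ by a smooth field of zero mean. That field is the divergence of a smooth symmetric matrix. Subtracting this matrix and adding a large multiple of $\mathbb I$, we get an integrable $\mathbb A_{i,\pm}\geq0$ with $\Div\mathbb A_{i,\pm}=\pm\mathbf e_i(\delta_0-1)$. Take $\mathbb A=\sum_{i,\pm}(f_i)_\pm*\mathbb A_{i,\pm}$.
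\end{proof}

The next proposition is the main tool. Smoothing $U$ at scale $h$ within time $\tau$ costs the energy $(h/\tau)^2$ and yields the gain $\int\omega\D t$. The gain can be stored and used to pay for a later smoothing. Maximality forbids an infinite chain of such operations.

\begin{Proposition}\label{Pchain}
Let $[T_1,T_2]$ be active. There is $\Lambda>0$ such that no infinite sequence $(s_j,t_j,\tau_j,h_j)_{j\geq1}$ with $\tau_j,h_j>0$ satisfies, for all $j\geq1$,
\[
T_1\leq s_j<s_j+\tau_j\leq t_j\leq T_2,\qquad t_{j+1}\leq s_j,\qquad\Gamma_{j+1}\geq\Lambda\,(h_j/\tau_j)^2,
\]
where $\Gamma_j=\int_{s_j+\tau_j}^{t_j}\omega(t,h_j)\D t$.
\end{Proposition}

\begin{proof}
Put $\nu_j=h_j/\tau_j$. We first construct subsolutions $V_j$ on $[0,T_2]$ with $V_j(0)=U(0)$ and
\begin{equation}\label{link}
\cE-e_{V_j}\geq c_0\Gamma_j1_{t>t_j}-dM\nu_j^21_{t>s_j}\quad\text{a.e.},
\end{equation}
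where $c_0>0$ does not depend on $j$.

\smallskip\noindent{\bf Step 1: Galilean averaging.}
For $\vv\in\mathbb R^d$ and $t\geq s_j$, the field
\[
U^{\vv}(t,x)=(\vr,\vm+\vr\vv)\big(t,x-(t-s_j)\vv\big)
\]
is a weak solution with energy $\cE_++\frac12M|\vv|^2$. Let $\vv$ have the probability density $\theta_{\nu_j}$, so that $\langle\vv\rangle=0$ and $\langle|\vv|^2\rangle=2d\nu_j^2$. Put $Y=\langle U^{\vv}\rangle$ for $t\geq s_j$ and $Y=U$ before. This is a subsolution, since $\langle U^{\vv}(s_j)\rangle=U(s_j)$.

The density of $Y(t)$ is $\vr_h$ with $h=(t-s_j)\nu_j$. Let $\mathbf w$ be its velocity. The Jensen gap of $\int|\vm|^2/\vr\D x$ for this average is
\[
\Big\langle\int\vr\big(x-(t-s_j)\vv\big)\,\big|\vu\big(x-(t-s_j)\vv\big)+\vv-\mathbf w(x)\big|^2\D x\Big\rangle\geq\frac12\int\tr\mathbb K_h\D x-2dM\nu_j^2 .
\]
Here we used $|\mathbf a+\vv|^2\geq\frac12|\mathbf a|^2-|\vv|^2$ and the fact that the mean minimizes the quadratic deviation. By \eqref{mix} and the monotonicity of $\omega$,
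\[
e_Y\leq\cE+2dM\nu_j^21_{t>s_j}-\tfrac12\omega(t,h_j)1_{t>s_j+\tau_j}.
\]

\smallskip\noindent{\bf Step 2: Storing the gain.}
For $\sigma\in[T_1,T_2]$, let $Z_\sigma$ be a dissipative solution that starts at time $\sigma$ from $(\vr(\sigma),0)$ with no energy defect, chosen measurably in $\sigma$. Since the interval is active,
\[
e_{Z_\sigma}\leq\cE_+(\sigma)-2\kappa\leq\cE-\kappa\quad\text{a.e.\ in }(\sigma,T_2).
\]
Let $\vartheta(t)=c_1\omega(t,h_j)1_{(s_j+\tau_j,t_j)}$, where $c_1\cE(0)\leq\frac12$, and put
\[
V_j(t)=\frac12Y(t)+\Big(\frac12-\int_0^t\vartheta\D\sigma\Big)U(t)+\int_0^t\vartheta(\sigma)Z_\sigma(t)\D\sigma .
\]
At each time this is an average. It satisfies the equation of continuity. It also satisfies the momentum equation with the averaged flux and the source $-\vartheta\vm$. By Lemma \ref{Ldiv}, this source is absorbed by an additional non-negative stress of norm at most $C\vartheta$. Thus $V_j$ is a subsolution, and
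\[
e_{V_j}\leq\cE+dM\nu_j^21_{t>s_j}-\tfrac14\omega(t,h_j)1_{t>s_j+\tau_j}+C\vartheta(t)-\kappa\int_0^t\vartheta\D\sigma .
\]
If $Cc_1\leq\frac14$, this gives \eqref{link} with $c_0=\kappa c_1$.

\smallskip\noindent{\bf Step 3: Summation.}
Let $\Lambda=4dM/c_0$ and suppose that a sequence as in the statement exists. The $\nu_j$ are bounded, since $\Gamma_{j+1}\leq\cE(0)$. So $V=\sum_j2^{-j}V_j$ is a subsolution. As $t_{j+1}\leq s_j$,
\[
\cE-e_V\geq\sum_j2^{-j}\Big(\frac{c_0}2\Gamma_{j+1}-dM\nu_j^2\Big)1_{t>s_j}\geq dM\sum_j2^{-j}\nu_j^21_{t>s_j}.
\]
Theorem \ref{T1} gives $V=U$, and therefore $e_V\geq E[U]=\cE$ a.e. This is a contradiction on $(s_1,T_2)$.
\end{proof}

\begin{Corollary}\label{Cpart}
Let $[T_1,T_2]$ be active and let $(h_j)_{j\geq0}$, $(\tau_j)_{j\geq0}$ be positive sequences. There are finitely many points
\[
T_1=b_{J+1}\leq a_J\leq b_J\leq\dots\leq a_1\leq b_1\leq a_0=T_2
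\]
with $a_j-b_{j+1}\leq\tau_j$ for $0\le j\le J$ and
\[
\int_{a_j}^{b_j}\omega(t,h_j)\D t\leq\Lambda\,(h_{j-1}/\tau_{j-1})^2\quad\text{for }1\leq j\leq J.
\]
\end{Corollary}

\begin{proof}
Put $b_1=T_2$. Given $b_j$, let $a_j\geq T_1$ be the smallest point for which the integral bound holds. Put $b_{j+1}=\max\{T_1,a_j-\tau_j\}$, and stop if $b_{j+1}=T_1$. If the process never stopped, all the integral bounds would be equalities. Then $s_j=b_{j+1}$, $t_j=b_j$ would contradict Proposition \ref{Pchain}.
\end{proof}

\subsection{Regularity with exponent one}

\begin{mdframed}
\begin{Theorem}[{\bf Regularity}]\label{T2}
Every maximal solution on $\T^d$ satisfies, for a.a.\ $t>0$,
\[
\liminf_{h\to0}\frac{\omega(t,h)}{h^2\log^4h}=0 .
\]
In particular, for a.a.\ $t>0$,
\begin{align*}
\liminf_{h\to0}\frac{[\vr^{\gamma/2}(t)]_h}{h\log^2h}&=0\qquad\text{if}\ r<\frac1{d(\gamma-1)},\\
\liminf_{h\to0}\frac{[\vu(t)]_h}{h\log^2h}&=0\qquad\text{if}\ r<\frac12\ \text{and}\ \operatorname{ess\,inf}\vr(t)>0 .
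\end{align*}
\end{Theorem}
\end{mdframed}

For $r=r_*$, the first condition on $r$ means $\gamma<1+\frac2d$ and the second means $\gamma>1+\frac2d$.

\begin{proof}
By Lemma \ref{Lact} it suffices to consider an active interval. Apply Corollary \ref{Cpart} with $h_j=2^{-n-j}$ and $\tau_j=(n+j)^{-5/4}$, where $n\geq1$. By Chebyshev's inequality, every $t$ outside a set of measure $2\sum_j\tau_j$ satisfies
\[
\omega(t,h_j)\leq4\Lambda h_j^2\tau_j^{-3}\leq Ch_j^2|\log h_j|^{15/4}\quad\text{for some }j .
\]
This measure tends to $0$ as $n\to\infty$, so a.e.\ $t$ has this property for infinitely many $n$. The remaining claims follow from \eqref{coerc}.
\end{proof}

\begin{Remark}
The power of $h$ is optimal, as $[f]_h\geq ch$ for every non-constant $f$. Nor can the lower limit be replaced by a limit. Let $d\geq2$, $\vr=1$ and $\vu=f(x_1)\mathbf e_2$, where $f=\sum c_n\sin(2\pi N_nx_1)$ has partial sums $f_n$. The relative energy between any $V$ as in (b) and the stationary solution given by $f_n$ is at most $\|f-f_n\|_{L^2}^2\exp(Ct\|f_n'\|_{L^\infty})$. So the flow is maximal if each $c_{n+1}$ is small enough in terms of the previous choices. The frequency $N_{n+1}$ can then be taken so large that $f\notin H^s$ for any $s>0$.
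\end{Remark}

\subsection{Dissipation of energy}

In this subsection and in Section \ref{plane} we use Corollary \ref{Cpart} with a small $\tau_0$ and
\begin{equation}\label{param}
\tau_j=\tau_{j-1}^{7/6},\qquad h_j=\tau_j^8,\qquad\text{so that}\quad\int_{a_j}^{b_j}\omega(t,h_j)\D t\leq\Lambda h_j^{3/2}.
\end{equation}
Suppose that $\int_{a_j}^{b_j}[U]_{h_j}^2\D t\leq\ep_j$. We may then \emph{trim} $[a_j,b_j]$ by at most $\tau_j$ at each end, so that $[U]_{h_j}^2\leq\ep_j/\tau_j$ at both endpoints. An interval shorter than $2\tau_j$ is replaced by its midpoint instead. After trimming, $a_j-b_{j+1}\leq3\tau_j$ for $0\leq j\leq J$.

\begin{mdframed}
\begin{Theorem}[{\bf Dissipation}]\label{T3}
Let $r<\frac12$, and let a maximal solution on $\T^d$ satisfy \eqref{B}. Then the measure $-\mathrm d\cE$ on $[0,T)$ is concentrated on a set of Hausdorff dimension zero. In particular, $\cE'=0$ a.e.\ in $(0,T)$.
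\end{Theorem}
\end{mdframed}

\begin{proof}
Fix an active interval in $[0,T]$ and one of the intervals $[a_j,b_j]$, and write $h=h_j$. Since $r<\frac12$, we have $[\vu]_h^2\leq C\omega$.

To estimate the density, let $\mathcal L=\int_0^{h^2}e^{s\Delta}\D s$, so that $-\Delta\mathcal L=1-e^{h^2\Delta}$. Testing the momentum equation with $\nabla\mathcal L\vr$ and using the equation of continuity, we get
\[
\int p(\vr)(1-e^{h^2\Delta})\vr\D x=-\frac{\mathrm d}{\mathrm dt}\int\vm\cdot\nabla\mathcal L\vr\D x+\sum_{i,k}\int m_i\big(u_k\partial_{ik}\mathcal L\vr-\partial_{ik}\mathcal L(\vr u_k)\big)\D x .
\]
The left-hand side is a Gaussian average of $\frac12\int\delta_yp\,\delta_y\vr\D x$, so it is at least $c[\vr]_h^2$. Also $\|\nabla\mathcal L\vr\|_{L^2}\leq Ch$.

In the commutator, split $\vu=(\vu-\vu_h)+\vu_h$. The operator $\nabla^2\mathcal L$ is bounded on $L^2$ uniformly in $h$, and the first absolute moment of its kernel is at most $Ch$. Hence the last term is bounded by
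\[
C\|\vu-\vu_h\|_{L^2}+Ch\|\nabla\vu_h\|_{L^2}\leq C\sqrt\omega .
\]
Therefore $\int_{a_j}^{b_j}[U]_h^2\D t\leq Ch^{3/4}$. After trimming, $E[U]-E[U_h]\leq Ch^{5/8}$ at both endpoints of every non-degenerate interval.

Next, $|\nabla\theta_h|\leq C\theta_h/h$ implies $|\nabla\tilde\vu|\leq Ch^{-1}(\tr\mathbb K_h)^{1/2}$. Since $\mathbb K_h$ and $\pi_h$ are bounded,
\[
\Big|\frac{\mathrm d}{\mathrm dt}E[U_h]\Big|=\Big|\int\cR_h:\nabla\tilde\vu\D x\Big|\leq\frac Ch\big(\omega+\sqrt\omega\,[\vr]_h\big).
\]
The integral of the right-hand side over $[a_j,b_j]$ is at most $C(h^{1/2}+h^{1/8})$. Thus $\cE_+(a_j)-\cE_+(b_j)\leq C\tau_j$.

Take $\tau_0=2^{-n}$, and let $N_n$ be the union of the gaps $[b_{j+1},a_j]$. The dissipation in $[T_1,T_2]\setminus N_n$ is at most $C2^{-n}$. By the Borel--Cantelli lemma, $-\mathrm d\cE$ restricted to $[T_1,T_2]$ is concentrated on $\liminf_nN_n$. This set has dimension zero, because $\sum_j(3\tau_j)^s\to0$ as $n\to\infty$ for every $s>0$. Lemma \ref{Lact} completes the proof.
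\end{proof}

\section{Plane flows}\label{plane}

We call the data \emph{plane} if $\vr_0=\vr_0(x_1)$ and $\vm_0=m_0(x_1)\mathbf e_1$. For $d=1$, all data are plane.

\begin{mdframed}
\begin{Theorem}[{\bf Plane maximal solutions}]\label{T4}
Let $(r,\gamma)\neq(\frac12,3)$, which is automatic if $d\geq2$. Let $U$ be a maximal solution on $\T^d$ with plane data.
\begin{itemize}
\item[\rm(i)] If \eqref{B} holds, then $U$ is locally Lipschitz in $(0,T)\times\T^d$, and
\[
\|\nabla U(t)\|_{L^\infty}\leq\frac{C(\mathcal K)}{\min\{1,t,T-t\}}.
\]
\item[\rm(ii)] If \eqref{B} holds for every $T$, with $\mathcal K$ depending on $T$, then $U$ is constant.
\end{itemize}
\end{Theorem}
\end{mdframed}

By Corollary \ref{Csym}, applied to transversal translations and reflections, $U(t)$ is plane for all $t$. A one-dimensional subsolution extends to $\T^d$ with stress $\cR\,\mathbf e_1\otimes\mathbf e_1$ and the same energy. So the profile of $U$ satisfies (a) and (b) on $\T^1$, with the same $r$. We may thus assume $d=1$. At least one of the two coefficients in \eqref{G} is then positive.

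Since $|\theta_h'|=\theta_h/h$ and $\F$ is convex,
\begin{equation}\label{dR}
|\partial_x\cR_h(x)|=\Big|\int\theta_h'(x-y)\,\F\big(U(y)|U_h(x)\big)\D y\Big|\leq\frac{\cR_h(x)}h .
\end{equation}

\subsection{Distance to classical solutions}

Assume \eqref{B}, and write the system as $\partial_tU+\partial_xF(U)=0$. For $0\leq s\leq t\leq T$, consider fields $V:[s,t]\times\T\to\mathcal K$ that are Lipschitz on each of finitely many time slabs covering $[s,t]$. The \emph{cost} of $V$ is the sum of
\begin{itemize}
\item the space--time $L^1$ norms of $\partial_tV+\partial_xF(V)$ on the slabs;
\item the $L^1(\T)$ norms of the jumps of $V$ between consecutive slabs;
\item the $L^1(\T)$ norms of $V(s)-U(s)$ and $V(t)-U(t)$.
\end{itemize}
Let $\err(s,t)$ be the infimum of the costs. Clearly $\err(s,t)\leq\err(s,t')+\err(t',t)$ for $s\le t'\le t$. Our aim is to prove that $\err\equiv0$.

\begin{Lemma}\label{Lreg}
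There are $\mu\in(0,1)$ and $C$, depending only on $\mathcal K$ and $p$, such that the following holds for $0<L\leq1$, whenever all times involved lie in $[0,T]$.
\begin{itemize}
\item[\rm(i)] $\err(t,t+\Delta)\leq C(\Delta/L)^\mu+C\big(\err(t-L,t)/L^3\big)^\mu$ for $0\leq\Delta\leq L$.
\item[\rm(ii)] $\err(t,t+\Delta)\to0$ as $\Delta\to0$, for each $t$.
\item[\rm(iii)] If $\err(t-L,t)=\err(t,t+L)=0$, then $\|\partial_xU(t)\|_{L^\infty}\leq C/L$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf Step 1: One-sided entropies.}
Let $c_s=\sqrt{p'(\vr)}$ and $\lambda_\pm=u\pm c_s$. The Riemann invariants are
\[
z=u+\frac{2c_s}{\gamma-1},\qquad w=u-\frac{2c_s}{\gamma-1}.
\]
A pair $(\eta,q)$ is an entropy pair if $q_z=\lambda_+\eta_z$ and $q_w=\lambda_-\eta_w$. In terms of $A=q-\lambda_-\eta$ and $B=\lambda_+\eta-q$, this reads
\[
B_z=-A_w=g\,(A+B),\qquad g=\frac{\gamma+1}{8c_s},\qquad\eta=\frac{A+B}{2c_s}.
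\]
Let the image of $\mathcal K$ lie inside the square $[-Z,Z]^2$. Extend $g$ from a neighbourhood of this image to a smooth positive function on the square. For $|\zeta|\leq Z$ and $\phi=(z-\zeta)_\pm^n$, solve the Volterra system
\[
A=\phi+\mathcal W(A+B),\quad B=\mathcal Z(A+B),\qquad\mathcal WS=\int_w^ZgS\D w',\quad\mathcal ZS=\int_\zeta^zgS\D z'.
\]
The solution is bounded in $C^1$ uniformly in $\zeta$, and it vanishes where $\phi$ does. The sum $S=A+B$ satisfies
\[
S=\phi\exp\Big(\int_w^Zg\D w'\Big)+(1-\mathcal W)^{-1}\mathcal ZS .
\]
In the norm $\sup|S|/\phi$, the operator $(1-\mathcal W)^{-1}\mathcal Z$ has norm at most $C/n$. Hence, for all large $n$,
\[
\eta\approx\phi,\qquad\frac B\eta\approx\frac{z-\zeta}n\quad\text{where }\phi>0,
\]
with constants independent of $n$ and $\zeta$.

Fix such an $n$, and let $(\eta^\pm,q^\pm)$ correspond to $(z-\zeta)_\pm^n$. For $0<\alpha\leq2Z$, let $(\eta^0,q^0)$ correspond to $(z-\zeta-\alpha)_+^N$, where $N$ is fixed and much larger than $n$. (This pair is zero if $\zeta+\alpha>Z$.) All three pairs satisfy $|q|\leq C_1\eta$. The pair $(\eta^-,q^-)$ vanishes on the supports of the other two. Finally,
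\begin{equation}\label{comm}
q^0\eta^+-q^+\eta^0=B^+\eta^0-B^0\eta^+\geq c\,(z-\zeta)\,\eta^+\eta^0\geq\beta\eta^0,\qquad\beta=c\alpha^{n+1}.
\end{equation}

\smallskip\noindent{\bf Step 2: An interaction functional.}
Let $V$ be a field on $[t-L,t]$ as in the definition of $\err$, and let $s\in[0,L]$ be the time elapsed since $t-L$. Evaluating the entropies at $V$, put
\begin{gather*}
\mathcal J(s)=\int_0^1\int_{-\infty}^x\eta^-(x')\,\eta^0(x)\,H^2X\D x'\D x,\\
H=\Big(\beta s-\int_{x'}^x\eta^+\D y\Big)_+,\qquad X=\big(2+2C_1(1-s)-(x-x')\big)_+ .
\end{gather*}
Then $\mathcal J(0)=0$, and $\mathcal J$ is Lipschitz with respect to $V\in L^1(\T)$.

We differentiate in $s$, use the three entropy balances and integrate by parts. The terms containing $\partial_tV+\partial_xF(V)$ are bounded by a multiple of its $L^1(\T)$ norm. The boundary term at $x'=x$ vanishes, because the supports are disjoint. The terms with derivatives of $X$ have a non-positive sum, because $|q|\leq C_1\eta$. Since $\eta^-q^+=q^-\eta^+=0$, the terms with derivatives of $H$ add up to
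\[
2HX\,\eta^-(x')\,\big(\beta\eta^0-q^0\eta^++q^+\eta^0\big)(x),
\]
which is non-positive by \eqref{comm}. Taking the infimum over $V$, we conclude that
\begin{equation}\label{J}
\mathcal J(L),\ \text{evaluated at}\ U(t),\ \text{is at most}\ C\ep,\qquad\ep:=\err(t-L,t).
\end{equation}

\smallskip\noindent{\bf Step 3: Proof of (i) and (ii).}
Let $\ell_0=c\alpha^{n+1}L$ with $c$ small. For $0<x-x'<\ell_0$ and $s=L$ we have $H\geq\beta L/2$ and $X\geq1$. If moreover $z(x)-z(x')\geq4\alpha$, then $\eta^-(x')\eta^0(x)\geq c\alpha^{n+N}$ for some $\zeta\in\alpha\mathbb Z$. Summing \eqref{J} over these $\zeta$, we get, for a fixed exponent $K$,
\[
\frac1{\ell_0}\int_0^{\ell_0}\int_\T(\delta_yz)_+\D x\D y\leq4\alpha+C\ep\alpha^{-K}L^{-3}.
\]
The inner integral equals $\frac12\|\delta_yz\|_{L^1}$, which is subadditive in $y$. The same estimate holds for $w$, by the symmetry $(x,u)\mapsto(-x,-u)$. Choosing $\alpha=C(\ell/L)^{1/(n+1)}+(\ep/L^3)^{1/(K+1)}$, we obtain
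\begin{equation}\label{modulus}
\|U(t)-U_\ell(t)\|_{L^1}\leq C(\ell/L)^{\mu'}+C(\ep/L^3)^{\mu'},\qquad0<\ell\leq L,
\end{equation}
for some $\mu'\in(0,1)$. The estimate is trivial if this $\alpha$ exceeds $2Z$.

Since $E[U]$ is non-increasing,
\begin{align*}
c\|U(t+\Delta)-U(t)\|_{L^2}^2&\leq-\int E'(U(t))\cdot\big(U(t+\Delta)-U(t)\big)\D x\\
&\leq C\|U(t)-U_\ell(t)\|_{L^1}+C\Delta/\ell .
\end{align*}
In the last step we replaced $E'(U(t))$ by the test function $E'(U_\ell(t))$. Using the time independent field $V=U_\ell(t)$, we deduce for $\Delta\leq\ell$ that
\[
\err(t,t+\Delta)\leq C\big(\|U(t)-U_\ell(t)\|_{L^1}+\Delta/\ell\big)^{1/2}.
\]
This gives (ii). With $\ell=\sqrt{\Delta L}$ and \eqref{modulus}, it gives (i).

\smallskip\noindent{\bf Step 4: Proof of (iii).}
Now $\ep=0$ in \eqref{J}. So, for all rational $\zeta,\alpha$ and a.a.\ pairs with $0<x-x'<1$,
\begin{equation}\label{olei}
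z(x')<\zeta,\quad z(x)>\zeta+\alpha\qquad\Longrightarrow\qquad\Big|\int_{x'}^x(z-\zeta)_+^n\D y\Big|\geq c\alpha^{n+1}L .
\end{equation}
Step 2 did not use the energy inequality. Applying it after the reversal $(t,x)\mapsto(-t,-x)$ gives \eqref{olei} also for $0<x'-x<1$. Hence $z(t,\cdot)$ is H\"older continuous, and \eqref{olei} extends to all such pairs and all real $\zeta,\alpha$.

Let $z(x)-z(x')=3\alpha>0$. Move $x$ towards $x'$ as far as possible while keeping this value of $z$, and take $\zeta=z(x')+\alpha$. Then $|x-x'|(2\alpha)^n\geq c\alpha^{n+1}L$. This is the Lipschitz bound for $z$, and $w$ is treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $[T_1,T_2]\subset[0,T]$ be active, and decompose it according to \eqref{param}.

\smallskip\noindent{\bf Step 1: The intervals $[a_j,b_j]$.}
Write $h=h_j$ and let $0<y<h$. The Lipschitz function $\Phi=\int_x^{x+y}\vr$ satisfies $\partial_x\Phi=\delta_y\vr$ and $\partial_t\Phi=-\delta_ym$. Using it to test the equation for $\delta_ym$, we get the div--curl identity
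\[
\frac{\mathrm d}{\mathrm dt}\int\Phi\,\delta_ym\D x=\int\Big(\delta_y\vr\,\delta_yp-\vr\,\vr(\cdot+y)\,(\delta_yu)^2\Big)\D x .
\]
Moreover, $|\int\Phi\,\delta_ym\D x|=|\int m\,\delta_{-y}\Phi\D x|\leq Ch[\vr]_h$. One of $[\vr]_h^2$, $[u]_h^2$ is bounded by $C\omega$. Averaging the identity over $y$ controls the other, and
\[
\int_s^t[U]_h^2\D t'\leq Ch^{3/2}+Ch\big([U(s)]_h+[U(t)]_h\big)\quad\text{for }[s,t]\subset[a_j,b_j].
\]
In particular, the integral over $[a_j,b_j]$ is at most $Ch$. After trimming, $[U]_h\leq C\tau_j^{7/2}$ at the endpoints. The same inequality then improves the bound on the integral to $Ch\tau_j^{7/2}$. Taking $V=U_h$ and using \eqref{dR}, we obtain
\begin{equation}\label{phase}
\err(a_j,b_j)\leq C\tau_j^{7/2},\qquad a_j-b_{j+1}\leq3\tau_j .
\end{equation}

\smallskip\noindent{\bf Step 2: The gaps.}
Fix an integer $k\geq2$ such that $\mu_0=\mu/(4k)$ satisfies $\mu_0(7/6)^k\geq1$. Let $\tau_0$ be small. Let $j_0$ be the smallest index with $a_{j_0}-T_1\leq\tau_{j_0}^{1/4}$; the index $J$ has this property. Put $S=a_{j_0}$, and redefine $a_j=b_j=S$ for all $j>j_0$. Then \eqref{phase} holds for all $j$, and
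\[
a_j-S\geq\tau_j^{1/4}-\tau_{j_0}^{1/4}\geq\tfrac12\tau_j^{1/4}\quad\text{for }j<j_0.
\]
We claim that
\begin{equation}\label{ind}
\err(S,a_j)\leq\tau_j^{\mu_0}\quad\text{for all }j\geq0 .
\end{equation}
This is trivial for $j\geq j_0$. Let $j<j_0$ and assume \eqref{ind} for all larger indices. By \eqref{phase}, $\err(S,b_i)\leq2\tau_i^{\mu_0}$ for $i>j$. Write $\tau=\tau_j$ and $\Theta=\tau^{-1/(2k)}$. There are two cases.
\begin{itemize}
\item Suppose that $b_i-a_i\geq\tau\Theta^{i-j}$ for some $i\in\{j+1,\dots,j+k\}$, and take the smallest such $i$. Then $a_j-b_i\leq4k\tau\Theta^{i-j-1}$. Lemma \ref{Lreg}(i) with $L=b_i-a_i$, together with \eqref{phase}, gives
\[
\err(b_i,a_j)\leq C\Theta^{-\mu}+C\tau^{\mu/2}\leq C\tau^{2\mu_0}.
\]
\item Otherwise take $i=j+k$. Then $a_j-b_i\leq4k\tau^{1/2}$, hence $b_i-S\geq\frac14\tau^{1/4}$. By the choice of $k$, $\err(S,b_i)\leq2\tau$. Lemma \ref{Lreg}(i) with $L=b_i-S$ gives
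\[
\err(b_i,a_j)\leq C\tau^{\mu/4}\leq C\tau^{2\mu_0}.
\]
\end{itemize}
In both cases $\err(S,a_j)\leq2\tau^{7\mu_0/6}+C\tau^{2\mu_0}\leq\tau^{\mu_0}$, which proves \eqref{ind}.

Thus $\err(S,T_2)\leq\tau_0^{\mu_0}$ and $S-T_1\leq\tau_0^{1/4}$. Letting $\tau_0\to0$ and using Lemma \ref{Lreg}(ii), we get $\err(T_1,T_2)=0$.

\smallskip\noindent{\bf Step 3: Arbitrary intervals.}
Fix $s<T$. By Lemma \ref{Lreg}(i), the set of $t\in(s,\min\{s+1,T\}]$ with $\err(s,t)=0$ is closed under increasing limits. With Step 2 and Lemma \ref{Lact}, this gives $\err(s,t)=0$ whenever $m$ does not vanish identically at any time in $[s,t)$.

If $m(s)=0$, then Lemma \ref{Lact} and Lemma \ref{Lreg}(ii) still give $\err(s,t)=0$ for all $t>s$ close to $s$. So the continuation argument applies without restriction, and $\err\equiv0$. Lemma \ref{Lreg}(iii) and the equations now yield part (i) of the theorem.

\smallskip\noindent{\bf Step 4: Global solutions.}
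In the situation of (ii), $U$ is locally Lipschitz for $t>0$ and conserves all entropies. The Riemann invariants are constant along characteristics, so $\vr$ and $u$ are bounded uniformly in time.

Chen and Frid \cite{CF} proved that a periodic entropy solution of the one-dimensional system \eqref{euler} with $\gamma>1$, $0\leq\vr\leq C$ and $|u|\leq C$ decays to its mean value $\bar U$. In particular,
\[
\frac1T\int_0^T\|U(t)-\bar U\|_{L^1}\D t\to0\quad\text{as }T\to\infty.
\]
As the energy is conserved, $E[U(t)]=E(\bar U)$ for $t>0$. Strict convexity of $E$ gives $U\equiv\bar U$. \qed

\section{Data without maximal solutions}\label{non}

In this section no bound on the solution is assumed. Put $\sigma(\vr)=2\sqrt{p'(\vr)}/(\gamma-1)$.

\begin{mdframed}
\begin{Theorem}[{\bf Non-existence}]\label{T5}
Let $d\geq2$ and $r<\frac12$; the latter always holds if $\gamma>1+\frac2d$. Let $\bar\vr>0$ and $\bar u>\sigma(\bar\vr)$. There is no maximal dissipative solution on $\T^d$ with the data
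\[
\vr_0=\bar\vr,\qquad\vu_0=-\bar u\,\operatorname{sgn}(x_1)\,\mathbf e_1,\qquad|x_1|<\tfrac12 .
\]
There is also none in the cube $(0,\frac12)^d$ with the constant data $\vr_0=\bar\vr$, $\vu_0=-\bar u\,\mathbf e_1$.
\end{Theorem}
\end{mdframed}

\begin{proof}
By Remark \ref{Rcube} it suffices to treat the torus. Suppose that $U$ is maximal. As in Section \ref{plane}, its profile is maximal on $\T^1$ with the same $r$. Now $r<\frac12$ and $r\leq\frac1{d(\gamma-1)}<\frac1{\gamma-1}$. Hence both coefficients in the one-dimensional function $G$ are positive, and
\begin{equation}\label{both}
E[U]-E[U_h]+\int\cR_h\D x\leq C\omega .
\end{equation}

\noindent{\bf Step 1: Relative energy.}
Let $Y(t)=\int E(U(t)|U_0)\D x$. Since $E[U(t)]\leq E[U_0]$ and $\partial_\vr E(U_0)$ is constant,
\[
Y(t)\leq-\int u_0\,(m(t)-m_0)\D x .
\]
For small $\tau>0$, let $O$ be the $\tau$-neighbourhood of the two jumps of $u_0$. Let $\varphi$ equal $u_0$ outside $O$ and be continuous and piecewise affine in $O$. We split $u_0=(u_0-\varphi)+\varphi$ and test the momentum equation with $\varphi$. For every $\ep>0$,
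\[
|m-m_0|\leq\ep E(U|U_0)+C_\ep,\qquad\F(U)\leq C\big(1+E(U|U_0)\big).
\]
Therefore
\[
Y(t)\leq\frac12Y(t)+C\tau+\frac C\tau\int_0^t(Y+\tau)\D s .
\]
Gronwall's lemma on $[0,\tau]$ gives $Y(\tau)\leq C\tau$.

\smallskip\noindent{\bf Step 2: An entropy that must grow.}
Choose a smooth $\psi\geq0$ that equals $1$ outside a compact set and vanishes exactly on the two disjoint intervals $[\pm\bar u-\sigma(\bar\vr),\pm\bar u+\sigma(\bar\vr)]$. Put
\[
\eta(U)=\vr\int_{-1}^1\psi\big(u+\sigma(\vr)s\big)\,(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}\D s,\qquad\mathcal H(t)=\eta[U(t)].
\]
By Lions, Perthame and Tadmor \cite{LPT}, this formula defines an entropy for every $\psi$, which is convex if $\psi$ is convex. For $\psi(v)=v^2$ it is a positive multiple of $E$. Hence $CE\pm\eta$ are convex for large $C$. Also $\partial_m\eta$ is bounded. Since $\eta\geq0$ and $\eta(U_0)=0$, we get $\eta(U)\leq CE(U|U_0)$. Thus $\mathcal H(t)\leq C_2t$ for small $t$.

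For a lower bound, test the equation of continuity on $[0,t]$ with $\phi(x)=(1-|x|/(Lt))_+$. Using $|m-m_0|\leq\ep+C_\ep E(U|U_0)$ and Step 1, we get
\[
\int\phi\,(\vr(t)-\bar\vr)\D x\geq2\bar\vr\bar u\,t-2\ep t-\frac{C_\ep t}L\geq\bar\vr\bar u\,t,
\]
if first $\ep$ is fixed small, then $L$ large, and $t$ is small. As $\int\phi\D x=Lt$, it follows that
\[
\int(\vr(t)-\bar\vr-\delta)_+\D x\geq\tfrac12\bar\vr\bar u\,t,\qquad\delta=\frac{\bar\vr\bar u}{2L}.
\]
If $\vr\geq\bar\vr+\delta$, the interval $[u-\sigma(\vr),u+\sigma(\vr)]$ is longer than either component of $\{\psi=0\}$. By compactness, and because $\psi=1$ near infinity, $\eta(U)\geq c\vr$ for all such states. Hence $\mathcal H(t)\geq c_2t$ for small $t$.

\smallskip\noindent{\bf Step 3: Contradiction.}
Jensen's inequality for $CE\pm\eta$, together with \eqref{dR} and \eqref{both}, gives
\[
\big|\mathcal H-\eta[U_h]\big|\leq C\omega,\qquad\Big|\frac{\mathrm d}{\mathrm dt}\eta[U_h]\Big|=\Big|\int\partial_m\eta(U_h)\,\partial_x\cR_h\D x\Big|\leq\frac{C\omega}h .
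\]
Fix $Q\geq6$ with $c_2Q/2\geq3C_2+1$. For small $\tau$, $t\in(2\tau,3\tau)$ and $t'\in(Q\tau/2,Q\tau)$, we have
\[
\tau\leq\mathcal H(t')-\mathcal H(t)\leq C\omega(t,h)+C\omega(t',h)+\frac Ch\int_{2\tau}^{Q\tau}\omega(s,h)\D s .
\]
Averaging over $t$ and $t'$ yields $\int_{2\tau}^{Q\tau}\omega(s,h)\D s\geq c\tau h$ for $h\leq\tau$.

By Lemma \ref{Lact}, some interval $[0,T_2]$ is active. For large $j_0$ take
\[
s_j=\tau_j=Q^{-j-j_0},\qquad t_j=Q\tau_j,\qquad h_j=\tau_j^4.
\]
Then $t_{j+1}=s_j$ and $\Gamma_{j+1}\geq c\tau_{j+1}^5\geq\Lambda\tau_j^6=\Lambda(h_j/\tau_j)^2$. This contradicts Proposition \ref{Pchain}.
\end{proof}

\section{Conclusion}\label{concl}

Within the class of dissipative solutions, Dafermos' criterion is equivalent to uniqueness below a given energy profile. This is much stronger than being a weak solution. Among plane flows that are bounded and free of vacuum, it accepts only the constant states, except possibly for $d=1$, $\gamma=3$, $r=\frac12$. For $d\geq2$ and $r<\frac12$ it may accept no solution at all.

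The following cases are not settled here.
\begin{itemize}
\item For $r=\frac12$, non-existence is proved only among solutions satisfying \eqref{B}. A plane maximal solution that is unbounded or approaches vacuum is not excluded.
\item For non-plane flows, we do not prove that maximal solutions conserve energy. Theorem \ref{T3} requires $r<\frac12$ and \eqref{B}, and it allows dissipation on a set of times of dimension zero.
\item For $r=\frac12$ and $\gamma=1+\frac2d$, the function $G$ vanishes and Theorem \ref{T2} gives no information. Theorem \ref{T1} still applies, and so does Theorem \ref{T4} if $d\geq2$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AMT} F.~Ancona, E.~Marconi, L.~Talamini, Liouville type theorem and kinetic formulation for $2\times2$ systems of conservation laws, arXiv:2502.12840.
\bibitem{Arm} V.~Armegioiu, A converse to the relative energy inequality for incompressible Euler flows, arXiv:2612.45491.
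\bibitem{BFH} D.~Breit, E.~Feireisl, M.~Hofmanov\'a, Solution semiflow to the isentropic Euler system, Arch. Ration. Mech. Anal. 235 (2020), 167--194.
\bibitem{CF} G.-Q.~Chen, H.~Frid, Decay of entropy solutions of nonlinear conservation laws, Arch. Ration. Mech. Anal. 146 (1999), 95--127.
\bibitem{CDK} E.~Chiodaroli, C.~De Lellis, O.~Kreml, Global ill-posedness of the isentropic system of gas dynamics, Comm. Pure Appl. Math. 68 (2015), 1157--1190.
\bibitem{CFKM} E.~Chiodaroli, E.~Feireisl, O.~Kreml, S.~Markfelder, Maximal entropy production principle and the Euler system of gas dynamics, arXiv:2605.26687.
\bibitem{CK} E.~Chiodaroli, O.~Kreml, On the energy dissipation rate of solutions to the compressible isentropic Euler system, Arch. Ration. Mech. Anal. 214 (2014), 1019--1049.
\bibitem{CET} P.~Constantin, W.~E, E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.
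\bibitem{Daf} C.~M.~Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws, J. Differential Equations 14 (1973), 202--212.
\bibitem{DiP} R.~J.~DiPerna, Measure-valued solutions to conservation laws, Arch. Ration. Mech. Anal. 88 (1985), 223--270.
\bibitem{Fei} E.~Feireisl, Maximal dissipation and well-posedness for the compressible Euler system, J. Math. Fluid Mech. 16 (2014), 447--461.
\bibitem{FJL} E.~Feireisl, A.~J\"ungel, M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, Maximal dissipation and well-posedness of the Euler system of gas dynamics, arXiv:2501.05134.
\bibitem{Gol} F.~Golse, Nonlinear regularizing effect for conservation laws, Proc. Sympos. Appl. Math. 67, Amer. Math. Soc., 2009.
\bibitem{Lio} P.-L.~Lions, Mathematical Topics in Fluid Mechanics, Vol.~2, Oxford University Press, 1998.
\bibitem{LPT} P.-L.~Lions, B.~Perthame, E.~Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.
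\bibitem{Mar} S.~Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, Nonlinearity 37 (2024), 115022.
\bibitem{PT} B.~Perthame, A.~E.~Tzavaras, Kinetic formulation for systems of two conservation laws and elastodynamics, Arch. Ration. Mech. Anal. 155 (2000), 1--48.
\bibitem{Tal} L.~Talamini, Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems, arXiv:2606.23497.
\end{thebibliography}

\end{document}
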